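\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\pp}{\mathfrak p}
\newcommand{\T}{\mathcal T_{\mathfrak p}}
\newcommand{\uu}{\mathbf u}

\begin{document}

\begin{center}
{\large\bf Only finitely many Ramanujan-type supercongruences\\[2pt]
hold modulo the fourth power of a prime}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.5cm\noindent{\bf Abstract.}
Elliptic curves with complex multiplication give infinitely many hypergeometric series for $1/\pi$, each with a companion congruence modulo $p^3$. Some of these congruences, such as Van Hamme's (J.2), persist modulo $p^4$. We prove that this happens only finitely often. In fact, for a series of discriminant $D$, the primes at which the congruence holds modulo $p^4$ have upper density $O(|D|^{-1/12+\varepsilon})$. Consequently, only finitely many of them can have $q$-analogues modulo the fourth power of a cyclotomic polynomial. The same method shows that, for $l\geqslant2$, a hypergeometric family carries supercongruences of $1/\pi^l$ type at only $O(H^{2l})$ algebraic arguments of logarithmic height at most $H$, with no restriction on the degree.

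\section{Introduction}

One of Ramanujan's formulas \cite{Ram} of 1914 reads
\[
\sum_{k=0}^\infty(6k+1)\frac{(\frac12)_k^3}{k!^34^k}=\frac4\pi,
\]
where $(a)_k=a(a+1)\cdots(a+k-1)$. Van Hamme \cite{VH} discovered that partial sums of such series obey strong congruences, and Zudilin \cite{Zud} observed that all of them seem to follow one pattern modulo $p^3$. Occasionally more is true. For primes $p>3$ we have
\begin{align}
\sum_{k=0}^{(p-1)/2}(6k+1)\frac{(\frac12)_k^3}{k!^34^k}&\equiv(-1)^{(p-1)/2}p\pmod{p^4},\label{J2}\\
\sum_{k=0}^{p-1}(3k+1)\frac{(\frac12)_k^3}{k!^3}4^k&\equiv p\pmod{p^4}.\label{div}
\end{align}
The first is Van Hamme's (J.2), proved by Long \cite{Long}. Guo \cite{Guo} lifted both to $q$-congruences modulo the fourth power of a cyclotomic polynomial. How many Ramanujan-type supercongruences can be improved in this way?

The obstruction is a coefficient of $p^3$. For example, Sun \cite{Sun} proved that
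\[
\sum_{k=0}^{p-1}(-1)^k(4k+1)\frac{(\frac12)_k^3}{k!^3}\equiv(-1)^{(p-1)/2}p+p^3E_{p-3}\pmod{p^4},
\]
where $E_{p-3}$ is an Euler number. For the other rational series, Y.~Zhao and Guillera predict a $p$-adic $L$-value in its place (see \cite{Gui}). It is hard to show that such a number is nonzero modulo even infinitely many primes. Very recently Matsusaka \cite{Mat} introduced a determinant method for this purpose. With it, Bachmann \cite{Bach} proved that the Bernoulli number $B_{p-3}$ is nonzero modulo infinitely many $p$, and Ogarko \cite{Oga} obtained a lower density above $0.29$. These proofs concern particular constants, and they depend on favourable numerical inequalities.

In this paper we treat all the Ramanujan-type supercongruences of large discriminant at once. We first recall where they come from (see \cite{CC,CDLNS}). For $s\in\{\frac12,\frac13,\frac14,\frac16\}$, put
\[
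A_k=\frac{(\frac12)_k(s)_k(1-s)_k}{k!^3},
\]
and let $E_x$ be, respectively, the elliptic curve
\begin{gather*}
Y^2=X(X-1)(X-x),\qquad Y^2+XY+\tfrac{x}{27}Y=X^3,\\
Y^2=X^3+X^2+\tfrac x4X,\qquad Y^2+XY=X^3-\tfrac{x}{432}.
\end{gather*}
The de Rham class $\omega$ of its invariant differential satisfies
\begin{equation}\label{PF}
\partial^2\omega=s(1-s)x(1-x)\,\omega,\qquad\text{where }\partial=x(1-x)\frac{d}{dx}.
\end{equation}
Let $\xi\neq0,\frac12,1$ be such that $E_\xi$ has complex multiplication by the order of discriminant $D$, and let $K=\Q(\xi,\sqrt D)$. There is a unique $a\in K$ for which $a\omega+2\partial\omega$, at $x=\xi$, is an eigenvector of the complex multiplication. Put
\[
b=1-2\xi,\qquad\lambda=4\xi(1-\xi).
\]
We call $(a,b,\lambda)$ a \emph{Ramanujan triple} of discriminant $D$. The series $\sum_k(a+bk)A_k\lambda^k$ are the Ramanujan-type series for $1/\pi$, convergent or not. Each $D$ gives finitely many triples.

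Throughout, $\pp$ is a prime ideal of $K$ and $p$ is the rational prime below it. We always discard finitely many $\pp$, so that the completion $K_\pp$ is unramified, and we write $\sigma$ for its Frobenius automorphism. The \emph{upper density} of a set $\mathcal S$ of prime ideals is
\[
\limsup_{X\to\infty}\frac{\Theta(\mathcal S,X)}X,\qquad\text{where }\ 
\Theta(\mathcal S,X)=\frac1{[K:\Q]}\sum_{\pp\in\mathcal S,\ p\leqslant X}\log \mathrm N\pp .
\]
The set of all prime ideals has density $1$. Our main result is the following.

\begin{thm}\label{thm:1}
Let $(a,b,\lambda)$ be a Ramanujan triple of discriminant $D$. Let $d=1$, or let $d=2$ and $s=\frac12$. For any $\varepsilon>0$ and any sequence of integers $c_p$, the set of $\pp$ such that
\begin{equation}\label{main}
\sum_{k=0}^{(p-1)/d}(a+bk)A_k\lambda^k\equiv\Big(\frac Dp\Big)\,p\,\sigma\big(a+c_pp^2b\big)\pmod{\pp^4}
\end{equation}
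has upper density at most $C_\varepsilon|D|^{-1/12+\varepsilon}$, where $C_\varepsilon$ depends only on $\varepsilon$. In particular, only finitely many Ramanujan triples satisfy \eqref{main} for all large $p$.
\end{thm}

The basic case is $c_p=0$. The congruences \eqref{J2} and \eqref{div} are its instances with $(D,b,d)=(-12,\sqrt3/2,2)$ and $(-3,\sqrt{-3},1)$. The integers $c_p$ allow a correction term such as $E_{p-3}$, and the theorem says that this does not help. The constant $C_\varepsilon$ is ineffective, and we obtain nothing about any particular small discriminant.

To prove Theorem \ref{thm:1} we need the coefficient of $p^3$. Put
\begin{equation}\label{def}
P(X)=(X+\tfrac12)(X+s)(X+1-s),\qquad A_k(Y)=\prod_{i=0}^{k-1}\frac{P(i+Y)}{(i+1+Y)^3},
\end{equation}
and define $S_0,S_1,\ldots$, which depend on $p$, by
\[
S(Y)=\sum_{k=0}^{p-1}\big(a+b(k+Y)\big)A_k(Y)\lambda^k=\sum_{j\geqslant0}S_jY^j .
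\]

\begin{thm}\label{thm:2}
Let $(a,b,\lambda)$ be a Ramanujan triple of discriminant $D$. For all but finitely many $\pp$, we have $S_1\equiv(\frac Dp)\sigma(b)\pmod\pp$ and
\begin{equation}\label{p4}
\sum_{k=0}^{p-1}(a+bk)A_k\lambda^k\equiv\Big(\frac Dp\Big)p\,\sigma(a)-\frac{A_1\lambda^p}{1-\lambda^p}\Big(S_3-\frac{S_2^2}{2S_1}\Big)p^3\pmod{\pp^4}.
\end{equation}
\end{thm}

Modulo $\pp^3$ this is Zudilin's pattern; its form for irrational series was found experimentally by Guillera \cite{Mosaic}. Chisholm, Deines, Long, Nebe and Swisher \cite{CDLNS} used complex multiplication to prove congruences of this kind modulo $p^2$, and Beukers \cite{Beu} obtained related ones from modular forms. Our proof combines complex multiplication with a Frobenius structure in the manner of Dwork \cite{Dwork}. The shift $k\mapsto k+Y$ also underlies Guillera's heuristics \cite{Gui}.

The method applies to higher powers of $1/\pi$ as well. Here only a few hypergeometric series are known. According to \cite{Zud,Gui}, the sum of the first $np$ terms of a rational series for $1/\pi^l$ should be congruent modulo $p^{2l+1}$ to $\pm p^l$ times the sum of the first $n$ terms. For $l\geqslant2$, a weak consequence of this already forces the argument to be rare. We write $h$ for the absolute logarithmic Weil height.

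\begin{thm}\label{thm:3}
Let $l\geqslant2$ and $r=2l+1$. Let $\alpha_1,\ldots,\alpha_r$ be a multiset of rational numbers in $(0,1)$ that is stable under $\alpha\mapsto1-\alpha$. Let $\Lambda$ be the set of algebraic $\lambda\neq0,1$ for which some polynomial $R$ of degree $l$, over a number field containing $\lambda$, satisfies
\begin{equation}\label{higher}
\sum_{k=0}^{np-1}R(k)\frac{(\alpha_1)_k\cdots(\alpha_r)_k}{k!^r}\lambda^k\equiv0\pmod{\pp^2}\qquad(n=1,2)
\end{equation}
for all but finitely many $\pp$. Then, for $H\geqslant1$,
\[
\#\{\lambda\in\Lambda:\ h(\lambda)\leqslant H\}\leqslant CH^{2l},
\]
where $C$ depends only on the $\alpha_i$.
\end{thm}

We prove Theorems \ref{thm:2}, \ref{thm:3} and \ref{thm:1} in Sections 2, 3 and 4, respectively. The idea is that a congruence at the single point $\lambda$ propagates along the hypergeometric differential equation. It becomes an algebraic relation among power series in $z-\lambda$ that do not depend on $p$, valid to order $p$. Two independent relations leave so little room that one small auxiliary polynomial can vanish on them for all $p\leqslant X$ simultaneously. Section 5 contains a consequence for $q$-analogues and some open problems.

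\section{Proof of Theorem \ref{thm:2}}

Let $p$ be large, and let $\mathcal O$ be the ring of integers of $K_\pp$. Denote by $\mathcal B$ the ring of series $\sum b_jX^j\in\mathcal O[[X]]$ with $b_j\to0$ and $p^{\min(j,4)}\mid b_j$. It contains $g(pX)$ for every $g\in\mathcal O[[Y]]$, and it contains $\exp g$ whenever $g\in\mathcal B$ and $g(0)=0$. Note that $P(-1-X)=-P(X)$, and that $A_k(Y)\in\Z_p[[Y]]$ for $k<p$.

\begin{lem}\label{lem:C}
There is a series $C(X)\in\mathcal B\cap\Z_p[[X]]$ such that
\begin{equation}\label{Crec}
P(p-1+pX)A_{p-1}(pX)\,C(X)=p^3P(X)\,C(X+1)
\end{equation}
and $\log C(X)=\gamma_1pX+\gamma_2p^2X^2+\gamma_3p^3X^3+O(X^4)$, where $\gamma_j\in\Z_p$ and $p\mid\gamma_2$.
\end{lem}

\begin{proof}
In the numerator of $P(p-1+Y)A_{p-1}(Y)$, the linear factors with constant term divisible by $p$ are $Y+p/2$, $Y+ps$ and $Y+p(1-s)$. Let $\varrho(Y)$ be the fraction that remains when they are removed. Its numerator and denominator both reduce to $(Y^{p-1}-1)^3$ modulo $p$. Hence $\log\varrho(Y)=p\sum_i\varrho_iY^i$ with $\varrho_i\in\Z_p$. Since $\varrho(-p-Y)=\varrho(Y)$, we have $p\mid\varrho_1$. Using Bernoulli polynomials, put
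\[
\log C(X)=\sum_{i\geqslant0}\varrho_i\,p^{i+1}\frac{B_{i+1}(X)-B_{i+1}(0)}{i+1}.
\]
The $i$-th term has degree at most $i+1$. By the von Staudt--Clausen theorem, it is divisible by $p^{i+1}$ if $i<p-1$, and by $p^{\,i-v_p(i+1)}$ in general. So $\log C$ lies in $\mathcal B$ and has the stated form. Finally, $C(X+1)=\varrho(pX)C(X)$, which is \eqref{Crec}.
\end{proof}

Induction on $n$ in \eqref{Crec} gives $A_{pn}=A_nC(n)$, and therefore
\begin{equation}\label{Lucas}
A_{pn+k}=A_nC(n)A_k(pn)\equiv A_nA_k\pmod p\qquad(0\leqslant k<p).
\end{equation}

Let $\mathcal R$ be the $p$-adic completion of $\Z_p[x,1/(x(1-x)(1-2x))]$. Put $z=4x(1-x)$ and $\theta=z\,d/dz=(1-2x)^{-1}\partial$. By \eqref{PF}, the cup product of $\omega$ and $\partial\omega$ is a rational constant, which is nonzero because the family is not isotrivial. Hence $\mathcal H=\mathrm{Sym}^2H^1_{\rm dR}(E_x/\mathcal R)$ has the basis $e_0,e_1,e_2$, where $e_j=\theta^j(\omega^2)$. The symmetric square of \eqref{PF} is Clausen's equation
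\[
Le_0=0,\qquad L=\theta^3-zP(\theta).
\]
Since $z$ is an \'etale coordinate, there is a unique lift $\phi$ of Frobenius to $\mathcal R$ with $\phi(z)=z^p$.

We use the following standard facts \cite{BO,Katz}. Crystalline cohomology gives a horizontal $\mathcal R$-linear map $\phi^*H^1_{\rm dR}\to H^1_{\rm dR}$, which multiplies the cup product by $p$. The fibres of $H^1_{\rm dR}$ at two $\mathcal O$-points that are congruent modulo $p$ are identified by Taylor's formula. With this identification, the fibre of the map at $\xi$ is the map $H^1_{\rm dR}(E_{\sigma\xi})\to H^1_{\rm dR}(E_\xi)$ induced by the Frobenius isogeny of the reduction. Let $\Phi:\phi^*\mathcal H\to\mathcal H$ be the symmetric square of this map.

We now construct an explicit map in the opposite direction. For $g\in\Z_p[[X]]$ with coefficients tending to $0$, write $\langle g\rangle=\phi^*(g(\theta)e_0)\in\phi^*\mathcal H$. Then
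\[
\theta\big(z^k\langle g\rangle\big)=z^k\langle(k+pX)g\rangle,\qquad\langle X^3g(X)\rangle=z^p\langle P(X)g(X+1)\rangle,
\]
the second identity coming from $g(\theta)Le_0=0$. Put $\psi=\sum_{k<p}z^k\langle A_k(pX)C(X)\rangle$. The sum $L\psi$ telescopes, and by \eqref{Crec},
\[
L\psi=\langle p^3X^3C(X)\rangle-z^p\langle P(p-1+pX)A_{p-1}(pX)C(X)\rangle=0.
\]
Thus $e_j\mapsto\theta^j\psi$ defines a horizontal map $\Psi:\mathcal H\to\phi^*\mathcal H$.

\begin{lem}\label{lem:Frob}
We have $\Phi\Psi=p^2$.
\end{lem}

\begin{proof}
We first show that every horizontal endomorphism $T$ of $\mathcal H$ is a scalar. Embed $\mathcal R$ in the $p$-adic completion $\mathcal E$ of $\Z_p((x))=\Z_p((z))$. Let $f_0={}_2F_1(s,1-s;1;x)\in\Z_p[[x]]$, so that $f_0^2=F:=\sum_kA_kz^k$. Put $\omega_0=\omega/f_0$ and $\eta_0=f_0\,\partial\omega-(\partial f_0)\omega$. Then
\[
\theta\eta_0=0,\qquad\theta\omega_0=\vartheta\eta_0,\qquad\text{where }\vartheta=\frac1{(1-2x)F}.
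\]
In the basis $\eta_0^2,\ \omega_0\eta_0,\ \omega_0^2/2$, the operator $\theta$ has matrix $\vartheta\mathcal N$, where $\mathcal N$ is a nilpotent Jordan block. Hence $\theta T=\vartheta[T,\mathcal N]$.

Let $T_0=T$ and $T_{j+1}=[T_j,\mathcal N]$, so that $\theta T_j=\vartheta T_{j+1}$. The last nonzero $T_j$ is constant. If $j\geqslant1$, then $\theta T_{j-1}$ has a nonzero constant term as a series in $z$, which is impossible. So $T$ is constant and commutes with $\mathcal N$, and it is therefore a polynomial in $\mathcal N$.

Suppose that $T$ is not a scalar. Then $\mathcal N^2$ is a polynomial in $T$, so it preserves $\mathcal H[1/p]$. The $e_2$-coordinate of $\mathcal N^2e_0=2F\eta_0^2$ is $(1-z)F^2$. Hence $F^2\in\mathcal R[1/p]\cap\mathcal E=\mathcal R$. By \eqref{Lucas}, the polynomial $F_p=\sum_{k<p}A_kz^k$ satisfies $F_pF^{p-1}\equiv1\pmod p$. It is therefore a unit of $\mathcal R/p\mathcal R$, and so it is congruent to a power of $1-z$. This forces $2A_2\equiv A_1(A_1+1)\pmod p$. But $0<2A_2<A_1$, so the congruence fails for large $p$.

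Thus $\Phi\Psi=c$ for some nonzero $c\in\Z_p$. In the basis $\omega^2,\ \omega\,\partial\omega,\ (\partial\omega)^2$, the cup product induces a quadratic form with constant coefficients. The matrix of $\Phi/p$ lies in its special orthogonal group, and hence so does the matrix of $p\Psi/c$.

On the other hand, for $j\geqslant3$ the coordinates of $e_j$ in the basis $e_0,e_1,e_2$ lie in $z\Z_p[[z]]$. In that basis, $\Psi$ therefore has entries in $\Z_p[[z]]$, and at $z=0$ it is triangular with diagonal $1,p,p^2$. The two bases differ by an element of ${\rm GL}_3(\Z_p[[x]])$. So $p/c$, $p^2/c$, $p^3/c$ are the eigenvalues of an element of ${\rm SO}_3$, which always have the form $\mu,1,\mu^{-1}$. Comparing valuations gives $c=p^2$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:2}}]
Put $\chi=(\frac Dp)$ and $\eta=a\omega+2\partial\omega$. At $x=\xi$ we have $v:=\omega\eta=ae_0+be_1$. The endomorphism $\sqrt D$ of $E_\xi$ acts on $\omega$ and $\eta$ with eigenvalues $\pm\sqrt D$. The Frobenius isogeny intertwines it with its $\sigma$-conjugate, and $\sigma(\sqrt D)=\chi\sqrt D$. Hence Frobenius maps $\sigma\omega$ and $\sigma\eta$ to multiples of $\omega$ and $\eta$, in this order if $\chi=1$ and in the opposite order if $\chi=-1$. The cup product of $\omega$ and $\eta$ is rational, so the product of the two multipliers is $\chi p$. Thus $\Phi(\sigma v)=\chi pv$, and Lemma \ref{lem:Frob} gives $\Psi(v)=\chi p\,\sigma v$.

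Write $\lambda^p=\sigma(\lambda)\exp(pu)$ with $u\in\mathcal O$. Taylor's formula sends the value of a section $e$ at $z=\lambda^p$ to the value of $\exp(pu\theta)e$ at $z=\sigma(\lambda)$. Therefore, at $x=\sigma\xi$,
\[
W(\theta)e_0=\chi p\big(\sigma(a)e_0+\sigma(b)e_1\big),\qquad W(X)=\exp(puX)\,C(X)\,S(pX)\in\mathcal B .
\]
Let $w_jp^j$ be the coefficient of $X^j$ in $W$ for $j\leqslant3$; the remaining coefficients are divisible by $p^4$. We have $w_0=S_0$, and the $e_0$-coordinate of $e_3$ is $A_1z/(1-z)$. Comparing coordinates yields
\begin{gather*}
S_0+\frac{A_1\lambda^p}{1-\lambda^p}\,w_3p^3\equiv\chi p\,\sigma(a)\pmod{p^4},\\
w_1\equiv\chi\sigma(b),\qquad w_2\equiv0\pmod p .
\end{gather*}
Put $\gamma=u+\gamma_1$. Since $S_0\equiv\gamma_2\equiv0\pmod p$, we have, modulo $p$,
\[
w_1\equiv S_1,\qquad w_2\equiv S_2+\gamma S_1,\qquad w_3\equiv S_3+\gamma S_2+\tfrac12\gamma^2S_1 .
\]
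So $S_1\equiv\chi\sigma(b)$ is a unit and $\gamma\equiv-S_2/S_1$. Hence $w_3\equiv S_3-S_2^2/(2S_1)$, which proves \eqref{p4}.
\end{proof}

\section{Proof of Theorem \ref{thm:3}}

The three lemmas of this section will be used again in Section 4. Let $N\geqslant3$, and let $M$ be an $N\times N$ matrix over $\Q[z]$ with entries of degree at most $1$. Consider the system
\begin{equation}\label{sys}
z(1-z)\,\uu'=M\uu .
\end{equation}
Its solutions satisfy $z^j(1-z)^j\uu^{(j)}/j!=M_j\uu$, where $M_0$ is the identity and
\[
(j+1)M_{j+1}=z(1-z)M_j'-j(1-2z)M_j+M_jM .
\]
So $M_j$ has degree at most $j$ and coefficients of size $e^{O(j)}$. We assume \emph{Galochkin's condition}: the least common denominator $q_j$ of the coefficients of $M_0,\ldots,M_j$ is at most $e^{O(j)}$.

A \emph{local solution} at an algebraic point $\lambda\neq0,1$ is a solution $\uu\in K[[t]]^N$, where $t=z-\lambda$ and $K$ is a number field containing $\lambda$. We call it \emph{generic} if no nonzero homogeneous form in $N$ variables with coefficients in $\Q[z]$ vanishes on it. For all but finitely many $\pp$, the coefficients of $\uu$ up to $t^{p-1}$ are $\pp$-integral. We can then reduce $\uu$ to the ring
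\[
\T=\F_\pp[t]/(t^p),
\]
where $\F_\pp$ is the residue field. In this ring $z^p=\lambda^p$.

Suppose that for each large prime $p$ we are given an $N$-tuple $\Pi_p$ of forms in $N-2$ variables, all linear or all quadratic. Their coefficients are to be polynomials in $\F_p[z]$ of degree at most $Bp$, with $B$ fixed. Call $\pp$ \emph{exceptional} for $\uu$ if $\Pi_p(\mathbf w)=g\uu$ in $\T^N$ for some $\mathbf w\in\T^{N-2}$ and some unit $g\in\T$.

\begin{lem}\label{lem:key}
Let $\lambda_1,\lambda_2,\ldots\neq0,1$ be finitely many pairwise nonconjugate algebraic numbers of height at most $H$, and let $m$ be the sum of their degrees. Let $\uu_i$ be a generic local solution at $\lambda_i$, and let $\mathcal S_i$ be its set of exceptional primes. Then
\[
\limsup_{X\to\infty}\ \min_i\frac{\Theta(\mathcal S_i,X)}{X}\ll(H+\log2m)^{1/2}\,m^{-1/(2N-2)},
\]
where the implied constant depends only on $M$ and $B$.
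\end{lem}

As in Matsusaka's method, we produce one nonzero number that is divisible by all the exceptional primes in a long range. Here it comes from Siegel's pigeonhole argument and a zero estimate of Shidlovskii's type (compare \cite{BB}).

\begin{proof}
We may assume that $m\geqslant N$. Let $\kappa\geqslant1$ be the largest integer with
\[
\rho:=\binom{\kappa+N-1}{N-1}\leqslant m,
\]
so that $\kappa\gg m^{1/(N-1)}$. Put $H_1=H+\log2m$, let $X$ be large, and let $n=\lfloor X/\sqrt{\kappa H_1}\rfloor\leqslant X$. Only the terms written $o(X)$ below may depend on the $\uu_i$.

\emph{Step 1: the auxiliary form.} We look for a form $G(z,\uu)$ of degree $\kappa$ in $N$ variables, with coefficients in $\Z[z]$ of degree at most $n$, such that
\begin{equation}\label{aux}
G(z,\Pi_p(\mathbf w))=0\quad\text{in }\F_p[z,\mathbf w]
\end{equation}
for every $p\leqslant X$ for which $\Pi_p$ is given. There are $(n+1)\rho\gg n\kappa^{N-1}$ unknown integers. For each $p$, the number of linear congruences in \eqref{aux} is at most
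\[
(n+B\kappa p+1)\binom{2\kappa+N-3}{N-3}\ll\kappa^{N-2}X .
\]
By Chebyshev's estimate, the solutions form a lattice of index at most $\exp O(\kappa^{N-2}X^2)$. The pigeonhole principle gives a solution $G\neq0$ whose coefficients have absolute value at most
\begin{equation}\label{size}
\exp O\big(X^2/(\kappa n)\big).
\end{equation}

\emph{Step 2: the zero estimate.} Let $\nu_i$ be the order of $G(z,\uu_i)$ at $\lambda_i$. It is finite because $\uu_i$ is generic. We claim that
\begin{equation}\label{zero}
\min_i\nu_i\leqslant n+2\rho .
\end{equation}
Let $\mathcal D=z(1-z)\,\partial/\partial z+\sum_j(M\uu)_j\,\partial/\partial u_j$ act on forms of degree $\kappa$, and put $G_j=\mathcal D^jG$. Let $\mu\leqslant\rho$ be maximal such that $G_0,\ldots,G_{\mu-1}$ are linearly independent over $\Q(z)$. Their span is stable under $\mathcal D$. Choose a nonzero $\mu\times\mu$ minor $\Omega\in\Q[z]$ of their coefficient matrix. Its degree is at most $\rho(n+\rho)$.

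Fix $i$. The forms in the $\overline\Q(z)$-span of the $G_j$ whose coefficients are regular at $\lambda_i$ make up a $\mathcal D$-stable free module of rank $\mu$ over the local ring at $\lambda_i$. Choose a basis, and let $\mathcal C$ be the matrix expressing $G_0,\ldots,G_{\mu-1}$ in it. Then $\det\mathcal C$ divides $\Omega$ in the local ring.

Let $\mathbf b$ be the vector obtained by evaluating this basis on $\uu_i$. It is a nonzero solution of a linear differential system that is regular at $\lambda_i$, so $\mathbf b(\lambda_i)\neq0$. The entries $G_j(z,\uu_i)$ of $\mathcal C\mathbf b$ have order at least $\nu_i-\rho$. By Cramer's rule, so does $\det\mathcal C$, and hence so does $\Omega$. As $\Omega$ has rational coefficients,
\[
\sum_i(\nu_i-\rho)\deg\lambda_i\leqslant\deg\Omega\leqslant m(n+\rho).
\]
This proves \eqref{zero}.

\emph{Step 3: the product formula.} Choose $i$ with $\nu_i\leqslant n+2\rho$ and drop the index. Let $\beta\neq0$ be the coefficient of $t^\nu$ in $G(z,\uu)$, and put
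\[
\beta^*=q_\nu\,q_{\lfloor\nu/2\rfloor}\cdots q_{\lfloor\nu/\kappa\rfloor}\ \lambda^\nu(1-\lambda)^\nu\beta .
\]
We compute $\beta$ by Leibniz's rule. If at most $\nu$ derivatives are shared among $\kappa$ factors, then the $j$-th largest share is at most $\nu/j$. Hence $\beta^*$ is the value at $(\lambda,\uu(\lambda))$ of a polynomial with integer coefficients, of degree at most $n+\nu$ in $z$ and of degree $\kappa$ in $\uu$. The sum of the absolute values of its coefficients exceeds \eqref{size} by at most a factor $\exp(O(n\log2\kappa)+o(X))$. It follows that
\[
h(\beta^*)\ll\frac{X^2}{\kappa n}+nH_1+o(X)\ll X\sqrt{H_1/\kappa}+o(X).
\]

If $\pp$ is exceptional and $\nu<p\leqslant X$, then \eqref{aux} gives $g^\kappa G(z,\uu)=0$ in $\T$. So $\beta^*$ has positive valuation at $\pp$. By the product formula, these primes contribute at most $h(\beta^*)$ to $\Theta(\mathcal S,X)$. The primes with $p\leqslant\nu$ contribute $O(\nu)$. Thus $\Theta(\mathcal S,X)\ll X\sqrt{H_1/\kappa}+o(X)$, and the lemma follows.
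\end{proof}

We now introduce the system to which Lemma \ref{lem:key} will be applied. Let $r=2l+1$ and $\alpha_1,\ldots,\alpha_r$ be as in Theorem \ref{thm:3}, but allow $l=1$. Extending the earlier notation, put
\[
P(X)=\prod_{i=1}^r(X+\alpha_i)=X^r+\sum_{j<r}P_jX^j,\qquad L=\theta^r-zP(\theta).
\]
Define $A_k(Y)$ by \eqref{def} with exponent $r$ in place of $3$, and let $A_k=A_k(0)$. Given $\lambda$ and a polynomial $R(X)=\sum_jR_jX^j$ of degree $l$, put
\[
S(Y)=\sum_{k=0}^{p-1}R(k+Y)A_k(Y)\lambda^k=\sum_{j\geqslant0}S_jY^j .
\]
Consider the following system for $y=(y_0,\ldots,y_{r-1})$:
\begin{equation}\label{ysys}
\theta y_j+y_{j-1}=-P_j\,zf\quad(0\leqslant j<r),\qquad\text{where }y_{-1}=0,\quad f=\frac{y_{r-1}}{1-z}.
\end{equation}
It has the shape \eqref{sys}. For a function $g$, write $[g]=\sum_jy_j\theta^jg$. Then \eqref{ysys} says precisely that
\begin{equation}\label{Lag}
\theta[g]=f\,Lg\qquad\text{for all }g.
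\end{equation}
In particular, the adjoint of $L$ annihilates $f$. Since $P(-1-X)=-P(X)$, this adjoint is $-L$, and so $Lf=0$. By \eqref{ysys},
\begin{equation}\label{tri}
y_{r-1-i}=(-1)^i(1-z)\theta^if+\big(\text{a $\Q[z]$-combination of $\theta^jf$ with $j<i$}\big).
\end{equation}
Thus \eqref{ysys} is equivalent over $\Q(z)$ to the equation $Lf=0$.

The operator $L$ is irreducible, because no $\alpha_i$ is an integer \cite{BH}, and it annihilates the $G$-function $\sum A_kz^k$. By the Chudnovskys' theorem, the minimal equation of a $G$-function satisfies Galochkin's condition. Moreover, this condition is preserved by equivalence and by extensions of systems. For both facts see \cite[Chapters IV and VI]{Andre}. Hence \eqref{ysys} satisfies Galochkin's condition.

From now on, $y$ is the local solution of \eqref{ysys} with
\[
y(\lambda)=(R_0,\ldots,R_l,0,\ldots,0).
\]
For $\alpha\in\Q$, let $J_\alpha\in K[[t]]$ be defined by $(\theta+\alpha)J_\alpha=f$ and $J_\alpha(\lambda)=0$.

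\begin{lem}\label{lem:gen}
The Zariski closure of the monodromy group of \eqref{ysys} is the orthogonal group of a nondegenerate quadratic form $Q$ with $Q(y)\neq0$. The solution $y$ is generic.
\end{lem}

\begin{proof}
The monodromy of $L$ at $0$ is a single unipotent Jordan block, so the monodromy group is primitive and is infinite modulo scalars. The parameters are symmetric and $r$ is odd. By Beukers and Heckman \cite[Theorem 6.5]{BH}, the Zariski closure of such a hypergeometric group is ${\rm O}_r(\mathbb C)$.

By \eqref{Lag}, the quantity $Q=[f]$ is constant for each solution. It is therefore an invariant quadratic form on the solution space. For our solution, \eqref{tri} shows that $\theta^if(\lambda)=0$ for $i<l$ and $\theta^lf(\lambda)\neq0$. Hence $Q(y)=R_l\,\theta^lf(\lambda)\neq0$.

The orbit of $y$ under ${\rm O}_r$ is thus the quadric $Q=Q(y)$, and the cone over it is Zariski dense. A homogeneous relation satisfied by $y$ holds on this cone by analytic continuation. So it holds for all solutions, and it must be zero.
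\end{proof}

Define linear forms $U_j$ in $y$, with coefficients in $\Z_p[z]$ of degree less than $p$, by
\[
\sum_{j\geqslant0}U_j(y)Y^j=\sum_{k=0}^{p-1}A_k(Y)z^k\sum_{i=0}^{r-1}y_i(k+Y)^i .
\]
Let $\mathbf U$ be the $r\times r$ matrix whose rows are the coefficients of $U_0,\ldots,U_{r-1}$, and put $\ell=\log(z/\lambda)\in K[[t]]$.

\begin{lem}\label{lem:U}
For all but finitely many $\pp$, the element $\det\mathbf U$ is a unit of $\T$, and
\begin{equation}\label{prop}
e^{\ell Y}\sum_jU_j(y)Y^j=S(Y)+(1-z^p)J_0\,Y^r\qquad\text{in }\T[Y]/(Y^{r+1}).
\end{equation}
\end{lem}

\begin{proof}
In $\F_p(Y)$ we have $A_p(Y)=(Y^p-Y)^r/(Y^p-Y)^r=1$. The left-hand side of \eqref{prop} is $[g]$ for $g=e^{\ell Y}\sum_{k<p}A_k(Y)z^k$. By telescoping,
\[
Lg=e^{\ell Y}\big(Y^r-(p+Y)^rA_p(Y)z^p\big),
\]
which reduces to $(1-z^p)Y^r$ in $\T[Y]/(Y^{r+1})$. By \eqref{Lag}, the series $[g]-(1-z^p)J_0Y^r$ has derivative zero modulo $(\pp,t^{p-1},Y^{r+1})$. Its coefficients of $t,\ldots,t^{p-1}$ therefore vanish modulo $\pp$. Its constant term is $S(Y)$, so \eqref{prop} holds.

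For the first assertion, work over $\F_\pp$ and let $R$ be any polynomial of degree less than $r$. The matrix $\mathbf U(\lambda)$ sends $R$ to the corresponding $(S_0,\ldots,S_{r-1})$. Suppose that this vector is zero. Then the rational function $V(Y)=S(Y)/Y^r$ is regular at $0$, vanishes at infinity, and has no poles outside $\F_p$. Shifting the index of summation gives
\[
Y^rV(Y)=\lambda P(Y)V(Y+1)+(1-\lambda^p)R(Y).
\]
Hence $V$ is regular at $-1,-2,\ldots,-(p-1)$ in turn. So $V=0$, and then $R=0$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:3}}]
Let $\lambda\in\Lambda$. The sum in \eqref{higher} equals $S_0$ for $n=1$, and $S_0+A_p\lambda^pS(p)$ for $n=2$. For large $p$, each $(\alpha_i)_p$ is exactly divisible by $p$, so $A_p$ is a $p$-adic unit. Also $S(p)\equiv S_0+pS_1\pmod{\pp^2}$. Thus \eqref{higher} implies $S_0\equiv S_1\equiv0\pmod\pp$.

By \eqref{prop}, we get $U_0(y)=U_1(y)=0$ in $\T$. Put
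\[
\Pi_p(w_2,\ldots,w_{r-1})={\rm adj}(\mathbf U)\,(0,0,w_2,\ldots,w_{r-1})^{\rm T}.
\]
These linear forms do not depend on $\lambda$ or $R$, and their coefficients have degree at most $rp$. At $w_j=U_j(y)$ they take the value $(\det\mathbf U)\,y$. So all but finitely many $\pp$ are exceptional for $y$.

The set $\Lambda$ is stable under conjugation. Take any finite union of conjugacy classes in $\Lambda$ of height at most $H$, with $m$ elements in all. Lemmas \ref{lem:key} and \ref{lem:gen}, with $N=r$, give $m^{1/(2l)}\ll H+\log2m$. Hence $m\ll H^{2l}$.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}

We use the notation of Section 3 with $r=3$, $(\alpha_1,\alpha_2,\alpha_3)=(\frac12,s,1-s)$ and $R(X)=a+bX$. Put $\alpha=1-1/d$. The vector $\uu=(y_0,y_1,y_2,J_\alpha)$ solves a system of the shape \eqref{sys} with $N=4$. This system is an extension of \eqref{ysys} by the equation $(\theta+\alpha)J=0$, so it satisfies Galochkin's condition. It depends only on $s$ and $d$.

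\begin{lem}\label{lem:gen4}
The local solution $\uu$ is generic.
\end{lem}

\begin{proof}
Let $V$ be the complex solution space. Let $V'$ be the line spanned by $(0,0,0,z^{-\alpha})$, so that $V''=V/V'$ is the solution space of \eqref{ysys}. Let $\mathcal G$ be the identity component of the Zariski closure of the monodromy group. It acts trivially on $V'$, and by Lemma \ref{lem:gen} it maps onto ${\rm SO}(V'')$. The kernel is an ${\rm SO}(V'')$-stable subspace of ${\rm Hom}(V'',V')$. It is therefore zero or the whole space.

If the kernel were zero, then $\mathcal G$ would be reductive and $V$ would decompose. However, $\mathcal G$ contains a unipotent element with a single Jordan block. For $d=1$, take the monodromy at $0$: there $L$ has a solution $f\sim\log^2z$, and then $J\sim\frac13\log^3z$. For $d=2$ and $s=\frac12$, take the square of the monodromy at $\infty$: there we can choose $f\sim z^{-1/2}\log^2z$, and then $J\sim\frac13z^{-1/2}\log^3z$.

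So the kernel is all of ${\rm Hom}(V'',V')$, and the orbit of $\uu$ is the full preimage of the quadric $Q=Q(y)$. The cone over it is dense in $V$, and we conclude as in Lemma \ref{lem:gen}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:1}}]
Let $k_0=1+(p-1)/d$, and put
\[
\tau(z)=p^{-3}\sum_{k=k_0}^{p-1}A_kz^k\in\Z_p[z],\qquad T=a\tau(\lambda)+b\,\theta\tau(\lambda).
\]
Both are zero if $d=1$. The left-hand side of \eqref{main} equals $S_0-p^3T$. By Theorem \ref{thm:2}, the congruence \eqref{main} is equivalent to
\begin{equation}\label{cond}
A_1\lambda^p\Big(S_3-\frac{S_2^2}{2S_1}\Big)+(1-\lambda^p)(T+c_pS_1)\equiv0\pmod\pp .
\end{equation}

We rewrite \eqref{cond} in $\T$, abbreviating $U_j(y)$ to $U_j$. Theorem \ref{thm:2} shows that $S_0=0$ and that $S_1$ is a unit there. So \eqref{prop} gives
\begin{gather*}
U_0=0,\qquad U_1=S_1,\qquad U_2+\ell U_1=S_2,\\
U_3+\ell U_2+\tfrac12\ell^2U_1=S_3+(1-z^p)J_0 .
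\end{gather*}
The logarithm $\ell$ cancels from the combination that we need:
\begin{equation}\label{Z}
S_3-\frac{S_2^2}{2S_1}=U_3-\frac{U_2^2}{2U_1}-(1-z^p)J_0 .
\end{equation}

Next, telescoping gives $L\tau=\beta_pz^{k_0}-A_pz^p$, where $\beta_p=k_0^3A_{k_0}/p^3$. We have $\beta_p=A_p$ for $d=1$ and $\beta_p=A_{(p-1)/2}/8$ for $d=2$, so $\beta_p$ is a $p$-adic unit. Moreover, $k_0\equiv\alpha\pmod p$, and $A_p\equiv A_1\pmod p$ by \eqref{Lucas}. Integrating \eqref{Lag} as in the proof of Lemma \ref{lem:U}, we obtain
\begin{equation}\label{tail}
[\tau]=T+\beta_pz^{k_0}J_\alpha-A_1z^pJ_0\qquad\text{in }\T .
\end{equation}

Substitute \eqref{Z} and \eqref{tail} into \eqref{cond}. The two terms $\mp A_1z^p(1-z^p)J_0$ cancel. Thus, whenever \eqref{main} holds, we have in $\T$ the two relations
\begin{equation}\label{conic}
U_0(y)=0,\qquad\Gamma_1(y)\,J_\alpha=\Gamma_2(y),
\end{equation}
where
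\begin{align*}
\Gamma_1&=2\beta_pz^{k_0}(1-z^p)U_1,\\
\Gamma_2&=A_1z^p\big(2U_1U_3-U_2^2\big)+2(1-z^p)U_1\big([\tau]+c_pU_1\big).
\end{align*}
These are a linear and a quadratic form in $y$, with coefficients in $\F_p[z]$ of degree at most $3p$. The value $\Gamma_1(y)$ is a unit of $\T$.

The relations \eqref{conic} define a conic in projective $3$-space, which we parametrize by
\[
\Pi_p(w_1,w_2)=\big(\Gamma_1(\tilde y)\,\tilde y,\ \Gamma_2(\tilde y)\big),\qquad\tilde y={\rm adj}(\mathbf U)\,(0,w_1,w_2)^{\rm T}.
\]
This is a $4$-tuple of binary quadratic forms whose coefficients have degree at most $7p$. At $w_j=U_j(y)$ we have $\tilde y=(\det\mathbf U)\,y$, and so
\[
\Pi_p(w_1,w_2)=(\det\mathbf U)^2\,\Gamma_1(y)\,\uu .
\]
Hence, apart from finitely many, the primes satisfying \eqref{main} are exceptional for $\uu$. Apply Lemmas \ref{lem:key} and \ref{lem:gen4} to the single point $\lambda$. The upper density of these primes is
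\begin{equation}\label{dens}
\ll\big(h(\lambda)+\log2m\big)^{1/2}m^{-1/6},\qquad m=[\Q(\lambda):\Q],
\end{equation}
with an absolute implied constant.

It remains to estimate $m$ and $h(\lambda)$. Both $\lambda$ and the invariant $j=j(E_\xi)$ are values at $\xi$ of fixed nonconstant rational functions. Hence $h(\lambda)\ll1+h(j)$, and $m$ is comparable to the degree of $j$, which is the class number ${\rm cl}(D)$. By Siegel's theorem, ${\rm cl}(D)=|D|^{1/2+o(1)}$.

The conjugates of the algebraic integer $j$ correspond to the primitive reduced forms of discriminant $D$. A form with leading coefficient $n\leqslant\sqrt{|D|}$ contributes $O(\sqrt{|D|}/n)$ to ${\rm cl}(D)h(j)$. Counting square roots of $D$ modulo $4n$, we see that there are $O_\varepsilon(n^\varepsilon\gcd(n,D)^{1/2})$ such forms. Summing over $n$ gives ${\rm cl}(D)h(j)\leqslant|D|^{1/2+o(1)}$, and so $h(\lambda)\leqslant|D|^{o(1)}$. The bound \eqref{dens} is therefore at most $|D|^{-1/12+o(1)}$, as required.
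\end{proof}

\section{Concluding remarks and open problems}

Theorem \ref{thm:1} limits the $q$-analogues that can exist. Suppose that a Ramanujan-type supercongruence has a $q$-analogue modulo $\Phi_p(q)^4$ for all large $p$, where $\Phi_p(q)$ is the cyclotomic polynomial. By this we mean a congruence between rational functions in $q$, with denominators that are units at $(\pp,q-1)$, whose two sides become those of \eqref{main} at $q=1$. Since $\Phi_p(1)=p$, the congruence \eqref{main} follows. So Guo's results \cite{Guo} for \eqref{J2} and \eqref{div} have counterparts for only finitely many Ramanujan triples.

Our argument needs $\lambda$ to have many conjugates. It does not reach the classical series with rational $\lambda$, and it does not identify the exceptions.

\begin{prob}
Determine all Ramanujan triples that satisfy \eqref{main}, with $c_p=0$, for all large $p$.
\end{prob}

For a fixed triple, the bound in Theorem \ref{thm:1} is a positive constant. We expect that more is true.

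\begin{conj}
If $|D|$ is large enough, then the set of $\pp$ satisfying \eqref{main} with $c_p=0$ has density zero.
\end{conj}

Finally, by Theorem \ref{thm:3}, the following statement would follow from any upper bound for the heights of the elements of $\Lambda$.

\begin{conj}
The set $\Lambda$ in Theorem {\rm\ref{thm:3}} is finite.
\end{conj}

\end{document}
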